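# MINIMAL $f$-DIVERGENCE MARTINGALE MEASURES WHICH PRESERVE THE LÉVY PROPERTY

Claude

*Autonomous unpublished manuscript*

Let $L$ be a $d$-dimensional Lévy process and $f$ a strictly convex differentiable function on $(0,\infty)$. We give a deterministic condition which is necessary and sufficient for the $f$-minimal equivalent martingale measure to exist and to preserve the Lévy property of $L$. Neither the characteristic triplet nor the growth of $f$ is restricted. Whenever the condition holds, the measure is given by the explicit formula known for the $f^q$-minimal martingale measure, for some real $q$ which can be read off from $f$. We also describe the functions $f$ which can occur. If the density has infinitely many jumps, then $zf''(z)$ must be an exponential polynomial in $\log z$ of order at most $d$, and all such functions occur. In incomplete one-dimensional models, only the power divergences remain, apart from an explicit class of compound Poisson models.

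**1. Introduction.** An exponential Lévy model usually has many equivalent martingale measures. One way to select a pricing measure is to minimize a divergence $f(Q|P)=E[f(dQ/dP)]$. The selected measure is easy to work with if the driving process $L$ is still a Lévy process under it. Jeanblanc, Klöppel and Miyahara [11] proved that this is so for $f(z)=z^q$ with $q<0$ or $q>1$. They reduced the existence of the minimizer to a deterministic problem and gave a finite-dimensional sufficient condition $(\mathcal C_q)$, which yields the density explicitly.

In this article, we replace $z^q$ by an arbitrary strictly convex differentiable $f$. Theorem 2.1 states that a Lévy martingale measure is $f$-minimal if and only if its divergence is finite and $f'$ solves a functional equation $(\mathcal C_f)$. Theorem 3.1 shows that every such measure satisfies $(\mathcal C_q)$ for some $q\in\mathbb R$, and identifies $q$ from the growth of $f$. Thus the formula of [11], with $q$ running through all of $\mathbb R$, already gives *every* Lévy martingale measure which minimizes any of these divergences. This holds although $f$ itself can be far from a power. Theorems 4.1 and 4.2 describe how far.

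For the classical divergences, much is known. Relative entropy is treated by Esche and Schweizer [7], Hubalek and Sgarra [9] and Andrusiv and Engelbert [1]. For powers, see Bender and Niethammer [2] and Nutz [12]. The closest work is that of Cawston and Vostrikova [4]. They assume that $f\in C^3$, that the minimal measure preserves the Lévy property, and that it satisfies integrability conditions involving $f'$ and $f''$. They then derive necessary equations, which are versions of $(\mathcal C_f)$. They conclude that $f''$ is a power if the support of the Lévy measure has interior points and a further condition on the density holds. They also discuss densities with a Brownian part (see Remark 4.3). They leave open the case of a pure jump density and a Lévy measure with nowhere dense support. Our criterion covers that case, is sufficient as well as necessary, and needs neither their smoothness nor their integrability assumptions. We know of no earlier version of Theorem 3.1. We do keep differentiability of $f$, and we consider only equivalent measures.

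The idea of decomposing the conditional expectations of $f'(dQ/dP)$ is taken from [4], and it rests on the first-order condition of Goll and Rüschendorf [8]. The proof of Theorem 3.1 is modelled on Landau's theorem that the Laplace transform of a positive measure is singular at its abscissa of convergence. Theorem 4.1 has an analogue in the theory of fund separation; see Dybvig and Liu [6]. Condition $(\mathcal U)$ below is related to the replicability condition of Schachermayer, Sîrbu and Taflin [14].

Section 2 contains the criterion, Section 3 identifies the minimal measure, and Section 4 describes the functions $f$. Standard facts are recalled in Appendix A. Appendix B provides growth estimates, and two technical proofs are deferred to Appendix C.

**2. Structure and existence of Lévy-preserving minimal measures.** Let $L=(L_t)_{0\le t\le T}$ be a $d$-dimensional Lévy process under $P$, with triplet $(b,c,K)$ relative to $h(x)=x\mathbf I_{\{|x|\le1\}}$. We use the augmented filtration of $L$, with $\mathcal F=\mathcal F_T$, and the terminology of [10]. Let $\mathcal M^e$ be the set of all $Q\approx P$ under which $L$ is a local martingale. If $\Delta L^i>-1$ for all $i$, these are the equivalent local martingale measures for $S=\mathcal E(L)$. Transposition is denoted by $*$, and $C$ is a constant whose value may change.

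The function $f:(0,\infty)\to\mathbb R$ is strictly convex and differentiable. A measure $Q\in\mathcal M^e$ is *$f$-minimal* if $f(Q|P)$ is finite and minimal over $\mathcal M^e$. Subtracting an affine function, we assume $f(1)=f'(1)=0$, so that $f\ge0$. We set
$$F(s):=f'(e^s),\qquad s\in\mathbb R.$$
This function is continuous and strictly increasing, and $F(0)=0$.

Let $\overline{\mathcal Q}$ consist of those $Q\in\mathcal M^e$ under which $L$ is a Lévy process. They are described by Girsanov parameters $\beta\in\mathbb R^d$ and $Y:\mathbb R^d\to(0,\infty)$ with $\int(\sqrt Y-1)^2dK<\infty$ and
$$\int|xY(x)-h(x)|\,K(dx)<\infty,\qquad b+c\beta+\int(xY(x)-h(x))\,K(dx)=0.\tag{$\mathcal M$}$$
For $Q\in\overline{\mathcal Q}$ with density process $Z$, put $X:=\log Z$, $y:=\log Y$, $y(0):=0$ and $K^Q:=YK$. Then $X$ is a Lévy process with jumps $y(\Delta L)$. Let $A$ be the support of its Lévy measure with the origin removed. Let $\Sigma_t$ be the support of $X_t$, and write $\Sigma:=\Sigma_T$.

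If $c\beta=0$, let $\mathcal G:=\{F\}$, and read every term containing a derivative of $G\in\mathcal G$ as zero. If $c\beta\ne0$, let $\mathcal G$ consist of the mollifications $\int F(\cdot+u)\rho(u)\,du$ with $\rho\in C_c^\infty(\mathbb R)$.

$(\mathcal C_f)$: *For every $G\in\mathcal G$ and $s\in\Sigma$, there is $\lambda\in\mathbb R^d$ such that*
$$G(s+y(x))-G(s)=\lambda^*x\quad K\text{-a.e.},\qquad G'(s)\,c\beta=c\lambda.\tag{2.1}$$

THEOREM 2.1. *A measure $Q\in\overline{\mathcal Q}$ is $f$-minimal if and only if $f(Q|P)<\infty$ and $(\mathcal C_f)$ holds.*

REMARK 2.2. Mollification only serves to give a meaning to $F'$. If $F\in C^1$, Lemma 2.3 shows that $(\mathcal C_f)$ is equivalent to (2.1) for $G=F$.

2.1. *Reducing the problem.* We first eliminate $\lambda$. Call a Borel set $B\subseteq\mathbb R^d$ *admissible* if $K(B^c)=0$ and $y(B)\subseteq A\cup\{0\}$. A *relation in $B$* is an identity $c\eta+\sum_i\alpha_ix_i=0$ with $\eta\in\mathbb R^d$ and finitely many $\alpha_i\in\mathbb R$, $x_i\in B$. To it we attach the operator
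$$\mathcal DG:=\eta^*c\beta\,G'+\sum_i\alpha_i\big(G(\cdot+y(x_i))-G\big).$$

LEMMA 2.3. (i) *For admissible $B$, there are finitely many $x_i\in B$ and $\xi_0,\xi_i\in\mathbb R^d$ with the following property. If $\mathcal DG(s)=0$ for all relations in $B$, then*
$$\lambda^G(s):=G'(s)\xi_0+\sum_i\big(G(s+y(x_i))-G(s)\big)\xi_i$$
*satisfies (2.1) at every $x\in B$. If $c\beta=0$, then $\xi_0=0$.*

(ii) *Condition $(\mathcal C_f)$ holds if and only if there is an admissible $B$ such that $\mathcal DG=0$ on $\Sigma$ for all $G\in\mathcal G$ and all relations in $B$.*

PROOF. (i) The hypothesis says that the assignments $c\eta\mapsto\eta^*c\beta\,G'(s)$ and $x\mapsto G(s+y(x))-G(s)$ extend to a linear functional on $\operatorname{range}(c)+\operatorname{span}(B)$. Expand it with respect to a fixed basis chosen from $\operatorname{range}(c)\cup B$.

(ii) Sufficiency follows from (i). For necessity, take a countable dense subset of $\Sigma$. If $c\beta\neq0$, also take a countable set of kernels $\rho$ which approximates every kernel in $C^1$, with supports in a common compact set. Choose an admissible $B$ on which (2.1) holds everywhere for the resulting countably many pairs $(G,s)$. For these pairs, $\mathcal DG(s)=\lambda^*(c\eta+\sum_i\alpha_ix_i)=0$. The other pairs follow by continuity. □

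In the following degenerate case, the Brownian motion and the Poisson processes which drive $Z$ are themselves traded.

$(\mathcal U)$: *There is $\lambda_0$ with $c\lambda_0=c\beta$ and $\lambda_0^*x=0$ $K$-a.e. The set $A$ is finite, and for each $a\in A$, there is $\lambda_a$ with $c\lambda_a=0$ and $\lambda_a^*x=\mathbf I_{\{y(x)=a\}}$ $K$-a.e.*

LEMMA 2.4. *Condition $(\mathcal U)$ holds if and only if, for some admissible $B$, all relations in $B$ have $\mathcal D=0$.*

PROOF. Under $(\mathcal U)$, choose $B$ on which the identities in $(\mathcal U)$ hold everywhere. Then $\lambda=G'(s)\lambda_0+\sum_a(G(s+a)-G(s))\lambda_a$ solves (2.1) on $B$ for every smooth $G$, so $\mathcal D=0$.

Conversely, suppose that all operators vanish. For any number $p$ and any function $g$ with $g(0)=0$, the assignments $c\eta\mapsto p\,\eta^*c\beta$ and $x\mapsto g(y(x))$ then extend to a linear functional. This gives $\lambda_0$ and $\lambda_a$. The functions $\mathbf I_{\{y=a\}}$, $a\in y(B)\setminus\{0\}$, are linear on $B$ and linearly independent, so there are at most $d$ of them. □

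Write $\Pi_rG(s):=E_Q[G(s+X_r)]$, and let $L^c$ be the continuous martingale part of $L$ under $Q$. Call $G$ *$u$-dominated* if
$$E_Q\Big[\sup_{r\le u,\,|s|\le R}|G(s+X_r)|\Big]<\infty\qquad\text{for all }R>0.$$
If $F$ is $u$-dominated, then so are its mollifications and their derivatives.

PROPOSITION 2.5. *Let $u\le T$, and let $G$ be continuous and $u$-dominated. If $c\beta\ne0$, assume that $G'$ exists and has the same properties. Then $(r,s)\mapsto\Pi_rG(s)$ is continuous on $[0,u]\times\mathbb R$. For each $s$, the process $U_r:=\Pi_{u-r}G(s+X_r)$ is a $Q$-martingale with*
$$\Delta U_r=\Pi_{u-r}G(s+X_{r-}+y(\Delta L_r))-\Pi_{u-r}G(s+X_{r-}),$$
$$U^c=\int\Pi_{u-r}G'(s+X_{r-})\,\beta^*dL^c_r.$$

PROOF. See Appendix C. □

2.2. *Necessary conditions.* No integrability assumption is needed, because the required integrability holds automatically for horizons shorter than $T$.

LEMMA 2.6. *If $f(Q|P)<\infty$ and $u<T$, then $E[f(zZ_u)]<\infty$ for all $z>0$, and $F$ is $u$-dominated.*

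PROOF. The function $f_+:=f\mathbf I_{[1,\infty)}$ is nondecreasing. If $X_{T-u}$ is unbounded above, we use
$$E[f_+(Z_T)]\ge P(Z_{T-u}\ge z)\,E[f_+(zZ_u)].$$
Otherwise, $X_u$ is bounded above too, and $f_+(zZ_u)$ is bounded. The function $f\mathbf I_{(0,1]}$ is treated symmetrically. By convexity, $z|f'(z)|\le f(2z)+2f(z/2)$. Hence $E_Q|F(s+X_u)|<\infty$ for all $s$, and (A.3) gives domination. □

PROOF OF THEOREM 2.1 (NECESSITY). Let $Q$ be $f$-minimal. Consider pairs $(\eta,\psi)$, where $\eta\in\mathbb R^d$ and $\psi$ is a bounded Borel function vanishing outside some set $\{1/n\le|x|\le n,\ |y(x)|\le n\}$. Fix such a pair with
$$c\eta+\int x\psi(x)\,K^Q(dx)=0.\tag{2.2}$$
Let $N$ be the sum of $\eta^*L^c$ and the $Q$-compensated sum of the jumps $\psi(\Delta L)$. It is a $Q$-Lévy martingale with bounded jumps. By (2.2), $[N,L]$ is a local $Q$-martingale. Put $\tau:=\inf\{r:|N_r|+|X_r|>1\}$.

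Let $0<u<T$ and $t:=T-u$. Define $\tau'$ like $\tau$, but for the increments after time $t$. For a bounded Borel function $g$ with compact support, set
$$M_r:=g(X_t)\big(N_{r\wedge(t+\tau')}-N_t\big)\mathbf I_{\{r\ge t\}}.$$
Then $M$ is a bounded $Q$-martingale and $ML$ is a local $Q$-martingale. So $(1+\varepsilon M_T)\,dQ$ defines an element of $\mathcal M^e$ for small $|\varepsilon|$. On $\{M_T\neq0\}$, its density lies between two constant multiples of $Z_T/Z_t$. By convexity and Lemma 2.6, $E[f(Z_T(1+\varepsilon M_T))]$ is therefore finite for $\varepsilon$ near $0$. Its difference quotients are monotone, so we may differentiate at the minimum $\varepsilon=0$. This gives $E_Q[F(X_T)M_T]=0$.

Since $g$ is arbitrary and increments are independent,
$$E_Q[G(s+X_u)N_{u\wedge\tau}]=0\tag{2.3}$$
holds for $G=F$ and almost every $s$ with respect to the law of $X_t$. By continuity, it holds for all $s\in\Sigma_{T-u}$. If $c\beta\ne0$, this set is $\mathbb R$. Hence (2.3) holds in both cases for all $G\in\mathcal G$ and $s\in\Sigma_{T-u}$.

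Define
$$\mathcal D_{\eta,\psi}G:=\eta^*c\beta\,G'+\int\big(G(\cdot+y(x))-G\big)\psi(x)\,K^Q(dx).$$
For $U$ as in Proposition 2.5, the compensator of $[U,N]^\tau$ has density $\mathcal D_{\eta,\psi}\Pi_{u-r}G(s+X_{r-})\mathbf I_{\{r\le\tau\}}$, which is bounded. As $U$ is of class (D) and $N^\tau$ is bounded, (2.3) becomes
$$E_Q\Big[\int_0^{u\wedge\tau}\mathcal D_{\eta,\psi}\Pi_{u-r}G(s+X_{r-})\,dr\Big]=0.$$
Given $s\in\Sigma$, there are $s_u\in\Sigma_{T-u}$ with $s_u\to s$ as $u\searrow0$, because $X_{T-u}\to X_T$ in law. Insert $s_u$, divide by $u$ and let $u\searrow0$. Since $\tau>0$, joint continuity and bounded convergence give $\mathcal D_{\eta,\psi}G(s)=0$.

Thus the linear functional $(\eta,\psi)\mapsto\mathcal D_{\eta,\psi}G(s)$ vanishes whenever (2.2) holds. It is therefore of the form $\lambda^*(c\eta+\int x\psi\,dK^Q)$ for some $\lambda\in\mathbb R^d$. Varying $\eta$ and $\psi$ yields (2.1). □

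2.3. *Sufficient conditions.* Outside the case $(\mathcal U)$, the equation itself restricts the growth of $F$.

PROPOSITION 2.7. *Suppose that $(\mathcal C_f)$ holds and $(\mathcal U)$ fails. Then $F$ is $T$-dominated and, almost surely,*
$$\Pi_{T-t}F^+(1+X_t)\le C\big(1+F^+(X_t)\big)\qquad\text{for all }t\le T.\tag{2.4}$$

PROOF. See Appendix C. □

PROOF OF THEOREM 2.1 (SUFFICIENCY). Let $Q'\in\mathcal M^e$ have density process $Z'$ and finite divergence.

*Step 1.* Let $G$ be as in Proposition 2.5 with $u=T$. Suppose that $\mathcal DG=0$ on $\Sigma$ for all relations in an admissible set. We claim that $U_t:=\Pi_{T-t}G(X_t)$ is a local $Q'$-martingale.

For $s\in\Sigma_t$, we have $s+X_{T-t}\in\Sigma$ a.s., so $\mathcal D\Pi_{T-t}G(s)=0$. Moreover, $X_{t-}\in\Sigma_t$ a.s. for each $t$. The process $\lambda_t:=\Pi_{T-t}\lambda^G(X_{t-})$ is predictable and locally bounded. By Lemma 2.3(i) and Proposition 2.5, the local $Q$-martingales $U$ and $\int\lambda^*dL$ have the same jumps and the same continuous martingale part. Hence $U=U_0+\int\lambda^*dL$, which proves the claim.

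*Step 2.* Suppose that $(\mathcal U)$ holds. By Lemma 2.4, Step 1 applies to all $G\in C_c^\infty$. Then $U$ is bounded, so $E_{Q'}[G(X_T)]=E_Q[G(X_T)]$. Thus $X_T$ has the same law under $Q$ and $Q'$, which means that $E[Z_T'|X_T]=Z_T$. Jensen's inequality gives $f(Q'|P)\ge f(Q|P)$.

*Step 3.* Suppose that $(\mathcal U)$ fails. Take $G\in\mathcal G$ with $F\le G\le F(\cdot+1)$. Step 1 applies by Proposition 2.7. Let $(\tau_n)$ localize $U$ under $Q'$, with $\{\tau_n=T\}\uparrow\Omega$.

Since $f\ge0$ is convex, we have $z'f'(z)^+\le f(z')+zf'(z)^+$ for all $z,z'>0$. With (2.4), this gives
$$Z'_tU_t^+\le C\big(Z'_t+f(Z'_t)+Z_tF^+(X_t)\big).$$
In particular, $U_T^+$ is $Q'$-integrable. As $f(Z')$ is a submartingale, $E_{Q'}[U_{\tau_n}^+;\tau_n<T]$ is at most a constant times
$$Q'(\tau_n<T)+E[f(Z'_T);\tau_n<T]+E_Q\Big[\sup_tF^+(X_t);\tau_n<T\Big].$$
This tends to $0$. Letting $n\to\infty$ in $E_{Q'}[U_{\tau_n}]=U_0$, we obtain
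$$E_{Q'}[G(X_T)]\ge E_Q[G(X_T)]\ge E_Q[F(X_T)].$$
If $c\beta=0$, then $G=F$. Otherwise, let $\rho$ run through probability densities supported in $[0,\varepsilon]$ with $\varepsilon\searrow0$. Fatou's lemma applies with the $Q'$-integrable majorant $F^+(1+X_T)$. In both cases, $E_{Q'}[F(X_T)]\ge E_Q[F(X_T)]$. By convexity,
$$f(Q'|P)-f(Q|P)\ge E[f'(Z_T)(Z_T'-Z_T)]\ge0.\qquad\square$$

**3. Identification of the minimal measure.** Put $e_\gamma(s):=(e^{\gamma s}-1)/\gamma$ for $\gamma\neq0$, and $e_0(s):=s$. For $q\in\mathbb R$, let $f^q$ be the divergence function with $F=e_{q-1}$. Up to positive factors and affine terms, it equals $z^q$ for $q\notin[0,1]$, $-z^q$ for $0<q<1$, $z\log z$ for $q=1$ and $-\log z$ for $q=0$. We have $e_\gamma(s+a)-e_\gamma(s)=e^{\gamma s}e_\gamma(a)$. So for $f=f^q$, condition $(\mathcal C_f)$ reduces to the following condition, which extends that of [11] to all real $q$.

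$(\mathcal C_q)$: *There is $\lambda\in\mathbb R^d$ with $c\beta=c\lambda$ and $e_{q-1}(y(x))=\lambda^*x$ $K$-a.e. Equivalently, $1+(q-1)\lambda^*x>0$ $K$-a.e., and the Girsanov parameters can be taken as*
$$\beta=\lambda,\qquad Y(x)=\big(1+(q-1)\lambda^*x\big)^{1/(q-1)},$$
*with $Y(x)=e^{\lambda^*x}$ for $q=1$.*

For general $f$, define
$$q_\infty(f):=1+\inf\Big\{\theta:\int_1^\infty z^{-\theta}df'(z)<\infty\Big\},\qquad q_0(f):=1+\sup\Big\{\theta:\int_0^1z^{-\theta}df'(z)<\infty\Big\}.$$
Both numbers equal $q$ for $f=f^q$.

THEOREM 3.1. *If $Q\in\overline{\mathcal Q}$ is $f$-minimal, then $Q$ satisfies $(\mathcal C_q)$ for some $q\in\mathbb R$. More precisely:*

1. *If $(\mathcal U)$ holds, then $(\mathcal C_q)$ holds for every $q$.*
2. *If $(\mathcal U)$ fails, then $Z_T$ or $1/Z_T$ is unbounded. In the first case, $q_\infty(f)$ is finite and $(\mathcal C_q)$ holds with $q=q_\infty(f)$. In the second case, the same is true of $q_0(f)$.*

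PROOF. Part 1 follows from Lemmas 2.3(i) and 2.4. Suppose that $(\mathcal U)$ fails. Then $Q\ne P$, so $\Sigma$ is unbounded. By reflection (see Appendix B), it is enough to treat the case where $\Sigma$ is unbounded above.

By Theorem 2.1, there is a set $B$ as in Lemma 2.3(ii). Let $m:=dF$. The number $\gamma:=q_\infty(f)-1$ is the abscissa of convergence of $\int_0^\infty e^{-\theta w}m(dw)$, and it is finite by Lemma B.2. In view of Lemma 2.3(i), it suffices to prove that $\mathcal De_\gamma(0)=0$ for each relation in $B$. Let $k$ be the kernel which Appendix B attaches to the relation. By (B.2), we must show that
$$\hat k:=\int k(w)e^{\gamma w}dw=0.$$

Set $D(s):=\int k(w-s)\,m(dw)$. By (B.1), $D=0$ on $\Sigma$. For $0<\delta<1$, put $k_\delta(w):=\sup_{|v|\le\delta}|k(w+v)-k(w)|$. These functions have supports in a fixed compact set, and $\|k_\delta\|_1\to0$ as $\delta\to0$. In case (a) of Lemma B.1, there is $s_\delta$ such that
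$$|D(s)|\le\int k_\delta(w-s)\,m(dw)\qquad\text{for all }s\ge s_\delta.\tag{3.1}$$
In case (b), we replace $m$ by the Stieltjes measure of the step function $s\mapsto F(s_0+a\lfloor(s-s_0)/a\rfloor)$. This does not change $\gamma$, and it makes $D$ vanish at all large real $s$. So (3.1) holds again.

For $0<\varepsilon<1$ and $t>s_\delta$, define
$$\chi_t(s):=e^{-\gamma s-\varepsilon|s-t|},\qquad I_t:=\int_{s_\delta}^\infty\chi_t\,dm.$$
By the definition of $\gamma$, the number $I_t$ is finite, and
$$e^{\varepsilon t}I_t\ge\int_{s_\delta}^te^{-(\gamma-\varepsilon)w}m(dw)\longrightarrow\infty\qquad\text{as }t\to\infty.\tag{3.2}$$
For $v$ in a fixed compact set, $\chi_t(w-v)=\chi_t(w)e^{\gamma v}(1+O(\varepsilon))$, uniformly in $w$ and $t$. Fubini's theorem therefore gives
$$\int_{s_\delta}^\infty\chi_t(s)D(s)\,ds=(\hat k+O(\varepsilon))I_t+O_{\delta,\varepsilon}(e^{-\varepsilon t}),$$
where the last term comes from a bounded neighbourhood of $s_\delta$. In the same way, (3.1) bounds the absolute value of the left-hand side by $C\|k_\delta\|_1I_t+O_{\delta,\varepsilon}(e^{-\varepsilon t})$.

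Divide by $I_t$ and let $t\to\infty$. By (3.2), we obtain $|\hat k|\le C(\varepsilon+\|k_\delta\|_1)$, with $C$ depending only on $k$ and $\gamma$. Hence $\hat k=0$. □

COROLLARY 3.2. (i) *Suppose that $(\beta,Y)$ has the form in $(\mathcal C_q)$ and satisfies $(\mathcal M)$. Then it defines a measure $Q\in\overline{\mathcal Q}$. This measure is $f^q$-minimal if $q\ne0$. For $q=0$, it is $f^0$-minimal provided that $E[-\log Z_T]<\infty$.*

(ii) *In the setting of [11], where $\Delta L^i>-1$ and $q\notin[0,1]$, the $f^q$-minimal measure exists if and only if there is a pair $(\beta,Y)$ as in (i).*

PROOF. (i) Near the origin, $(\sqrt Y-1)^2\le C|x|^2$. Away from it, $Y$ is $K$-integrable by $(\mathcal M)$. So $Q$ is well defined. By Theorem 2.1, only finiteness of the divergence remains to be checked. For $q\notin\{0,1\}$, it is equivalent to $\int_{\{|y|>1\}}Y^qdK<\infty$. For $q=1$, it is equivalent to $\int_{\{|y|>1\}}|y|YdK<\infty$; see [13], Theorems 25.3 and 25.17. Both follow from (A.1), since $Y^q=Y(1+(q-1)\lambda^*x)$ in the first case and $y=\lambda^*x$ in the second.

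(ii) By Theorem 2.6 of [11], the $f^q$-minimal measure belongs to $\overline{\mathcal Q}$ if it exists. Now apply Theorem 2.1 and (i). □

Part (ii) removes the side conditions from Theorems 2.9 and 3.1 of [11]. Versions of it appear in [2], [4] and [12].

**4. The divergences which preserve the Lévy property.** By an *exponential polynomial of order at most $n$*, we mean a real solution of a nontrivial homogeneous linear differential equation of order at most $n$ with constant real coefficients. Note that $F'(\log z)=zf''(z)$.

THEOREM 4.1. (i) *Let $Q\in\overline{\mathcal Q}$ be $f$-minimal. Suppose that $\Sigma$ is an interval and that $A$ has a finite accumulation point; both hold if $K(Y\ne1)=\infty$. Then, on the interior of $\Sigma$, the function $F$ is smooth and $F'$ is an exponential polynomial of order at most $d$.*

(ii) *Conversely, let $F'$ be an exponential polynomial of order at most $d$ on $\mathbb R$. Then there is a $d$-dimensional model with $\Delta L^i>-1$ whose $f$-minimal measure exists, belongs to $\overline{\mathcal Q}$ and satisfies $K(Y\neq1)=\infty$ and $\Sigma=\mathbb R$.*

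PROOF. (i) If $K(Y\ne1)=\infty$, then $A$ accumulates at $0$, and (A.2) shows that $\Sigma$ is an interval.

Take $B$ from Lemma 2.3(ii). Let $\mathcal W$ be the span of the functions $F(\cdot+a)-F$, $a\in y(B)$, restricted to the interior of $\Sigma$. Expanding $x\in B$ in a basis chosen from $B$ gives a relation with $\eta=0$. Hence $n:=\dim\mathcal W\le d$. Being finite-dimensional, $\mathcal W$ is closed in the space of distributions. In particular, it contains $F(\cdot+a)-F$ for all $a\in A$.

Let $a_*$ be an accumulation point of $A$. If $\Sigma$ is a half-line, we can take $a_*=0$. Otherwise the jumps of $X$ would have one sign and be bounded away from $0$, and the endpoint of $\Sigma$ would be isolated.

For $j\geq1$, form the divided difference of $a\mapsto F(\cdot+a)$ at $j+1$ distinct points of $A$. It lies in $\mathcal W$. As the points tend to $a_*$, it converges to $F^{(j)}(\cdot+a_*)/j!$ in the sense of distributions. Thus $F',\dots,F^{(n+1)}$ are linearly dependent on the interior of $\Sigma$. So $F'$ is an exponential polynomial of order at most $n$ there.

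(ii) Let $w_1,\dots,w_n$ be a basis of the span of the translates of $F'$, so that $n\le d$. Define
$$x(u):=\Big(\int_0^uw_1(v)\,dv,\dots,\int_0^uw_n(v)\,dv,0,\dots,0\Big)^*\in\mathbb R^d.$$
For every $s$, there is $\lambda_s$ with $F(s+u)-F(s)=\lambda_s^*x(u)$ for all $u$. As $F$ is strictly increasing, $u\mapsto x(u)$ is injective. Choose $\varepsilon>0$ with $|x(u)|<1$ on $[-\varepsilon,\varepsilon]$. Let $K$ be the image of the measure $u^{-2}du$ on $[-\varepsilon,\varepsilon]\setminus\{0\}$. Set $c=0$, $\beta=0$ and $Y(x(u))=e^u$, and define $b$ by $(\mathcal M)$.

This gives $Q\in\overline{\mathcal Q}$ satisfying $(\mathcal C_f)$, with $\Sigma=\mathbb R$. The jumps of $X$ are bounded, and $f(e^s)$ grows at most exponentially in $|s|$. So $f(Q|P)<\infty$, and Theorem 2.1 applies. □

For instance, $f(z)=z^2+z^3$ preserves the Lévy property in a two-dimensional model. The function with $zf''(z)=2+\cos\log z$ does so in a three-dimensional one. The Lévy measures in these examples are carried by curves. The next result shows that such examples disappear for richer supports and in dimension one.

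THEOREM 4.2. *Let $Q\in\overline{\mathcal Q}$ be $f$-minimal, with $Q\ne P$. Assume one of the following:*

1. *$\operatorname{supp}K$ has positive Lebesgue measure in $\mathbb R^d$;*
2. *$d=1$, $K\ne0$, and either $c\ne0$, or $0\in\operatorname{supp}K$, or $K$ charges both half-lines.*

*Then there is $q\in\mathbb R$ such that, on the support of $Z_T$, the derivative $f'$ equals a positive multiple of $(f^q)'$ plus a constant.*

We use the following theorem of Deny [5]. Let $H$ be $\mathbb R$ or $a\mathbb Z$. Let $\mu$ be a finite positive measure whose support generates a dense subgroup of $H$. Then every continuous solution $\varphi\ge0$ of $\varphi=\int\varphi(\cdot+u)\,\mu(du)$ on $H$ is a mixture of exponentials $e^{\theta s}$ with $\int e^{\theta u}\mu(du)=1$.

PROOF OF THEOREM 4.2. Take $q=\gamma+1$ and $\lambda$ from Theorem 3.1. Then $\lambda\ne0$ because $Q\neq P$.

We first show that every vector $\lambda'$ which solves (2.1) is a multiple of $\lambda$. This is trivial for $d=1$. Under assumption 1, continuity shows that $\lambda'^*x$ is a continuous function of $\lambda^*x$ on $\operatorname{supp}K\cap\{1+\gamma\lambda^*x>0\}$. This set differs from $\operatorname{supp}K$ at most by part of a hyperplane, so it has positive Lebesgue measure. If $\lambda$ and $\lambda'$ were linearly independent, it would lie in the graph of a continuous function, which is impossible. Under assumption 1, it also follows that $A$ has positive Lebesgue measure.

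Removing the mollification if necessary, we obtain a continuous $\varphi>0$ on $\Sigma$ with
$$F(s+a)-F(s)=e_\gamma(a)\varphi(s)\qquad(s\in\Sigma,\ a\in A).\tag{4.1}$$
Moreover, $F'=\varphi$ if $c\beta\ne0$. We must prove that $F$ is an affine function of $e_\gamma$ on $\Sigma$.

*Case 1: $c\beta\ne0$.* Here $\Sigma=\mathbb R$ and $e_\gamma(a)\varphi(s)=\int_0^a\varphi(s+u)\,du$. The equation $e_\theta(a)=e_\gamma(a)$ has the single root $\theta=\gamma$. By Deny's theorem, $F'=\varphi$ is a multiple of $e^{\gamma s}$.

*Case 2: $A$ accumulates at $0$.* Then $\Sigma$ is an interval. By (4.1), the proof of Theorem 4.1(i) applies with $n=1$, so $F'$ is a multiple of some $e^{\theta s}$. By (4.1) again, $e_\theta/e_\gamma$ is constant on $A$. Letting $a\to0$ shows that the constant is $1$, so $\theta=\gamma$.

*Case 3: neither of the above.* Now $X$ is a compound Poisson process with drift. The set $\Sigma$ is the closure of $s_0$ plus the semigroup generated by $A\cup\{0\}$, for some $s_0$. By our assumptions, $A$ has positive measure or contains points of both signs.

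Let $\mathcal H$ be the space of continuous functions $G$ on $\Sigma$ for which $\nabla G:=(G(\cdot+a)-G)/e_\gamma(a)$ does not depend on $a\in A$. It contains $F$ and is invariant under $\nabla$. On $\mathcal H$, translation by $a\in A$ is the operator $1+e_\gamma(a)\nabla$. It suffices to prove that
$$\nabla(\nabla-\gamma)F=0.\tag{4.2}$$
Indeed, (4.2) gives $\varphi(s+a)=e^{\gamma a}\varphi(s)$, and hence $\varphi=Ce^{\gamma s}$ on $\Sigma$. Then $F-Ce_\gamma$ is invariant under all translations by $A$, so it is constant on $\Sigma$.

If $A$ has positive measure, the Lebesgue density theorem gives points $a-\delta,a,a+\delta$ in $A$ with $\delta>0$. The polynomial
$$(1+e_\gamma(a-\delta)t)(1+e_\gamma(a+\delta)t)-(1+e_\gamma(a)t)^2$$
vanishes at the operator $t=\nabla$. Expanding shows that it equals $-e^{\gamma a}\,(2\sinh(\gamma\delta/2)/\gamma)^2\,t(t-\gamma)$, to be read as $-\delta^2t^2$ for $\gamma=0$. This proves (4.2).

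Finally, let $a_1<0<a_2$ belong to $A$. Choose $p\in(0,1)$ with $pe_\gamma(a_1)+(1-p)e_\gamma(a_2)=0$. Since $\varphi\in\mathcal H$, we have
$$\varphi=p\varphi(\cdot+a_1)+(1-p)\varphi(\cdot+a_2).$$
The closed semigroup generated by $a_1$ and $a_2$ is a group $H$, and $\Sigma+H\subseteq\Sigma$. The only roots of $pe^{\theta a_1}+(1-p)e^{\theta a_2}=1$ are $0$ and $\gamma$. By Deny's theorem, $\varphi$ is a combination of $1$ and $e^{\gamma s}$ on each coset of $H$ in $\Sigma$.

For $\gamma=0$, this is (4.2). For $\gamma\ne0$, it shows that $G:=(\nabla-\gamma)F$ satisfies $\nabla^2G=0$. Consequently,
$$G(s+n_1a_1+n_2a_2)=G(s)+\big(n_1e_\gamma(a_1)+n_2e_\gamma(a_2)\big)\nabla G(s).$$
Let $n_1,n_2\to\infty$ with $n_1a_1+n_2a_2$ bounded. The left-hand side stays bounded. The coefficient of $\nabla G(s)$ does not, because $e_\gamma(a)-a$ has the sign of $\gamma$ for all $a\neq0$. Hence $\nabla G=0$, which is (4.2). □

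REMARK 4.3. Under $(\mathcal U)$, every $f$ with $f(Q|P)<\infty$ has the minimizer $Q$. An example is the complete market with one Brownian and one Poisson asset. So a Brownian part and jumps in the density do not by themselves restrict $f$. The form of $f''$ stated for this situation in the introduction of the arXiv version of [4] therefore needs an additional hypothesis.

EXAMPLE. For $d=1$ and $K\ne0$, Theorem 4.2 leaves out only the models with $c=0$ in which $\operatorname{supp}K$ is a Lebesgue null set lying on one side of the origin and away from it. Its conclusion can fail there, even in an incomplete market.

Let $K=\delta_2+\delta_3$, $c=0$, $y(x)=x$ and $b=-2e^2-3e^3$. Then $\Sigma=s_0+\{0,2,3,4,\dots\}$ for some $s_0$. Define
$$F(s_0+n):=\text{const}+n+\tfrac12\big(-\tfrac12\big)^n,\qquad n=0,1,2,\dots.$$
Interpolate linearly, continue with slope one to the left, and choose the constant so that $F(0)=0$. Then $F$ is strictly increasing, and
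$$\frac{F(s+2)-F(s)}2=\frac{F(s+3)-F(s)}3\qquad\text{for }s\in\Sigma.$$
The divergence is finite, so $Q$ is $f$-minimal by Theorem 2.1. But $F$ is not an affine function of any $e_\gamma$ on $\Sigma$. In agreement with Theorem 3.1, we have $q_\infty(f)=1$, and $Q$ is the minimal entropy martingale measure.

## APPENDIX A: CHANGE OF MEASURE AND LÉVY PROCESSES

For the parametrization of $\overline{\mathcal Q}$, see Theorems 33.1 and 33.2 of [13] and Appendix A of [11]. The process $X$ is a Lévy process in the given filtration under both $P$ and $Q$. Under $Q$, its continuous martingale part is $\beta^*L^c$, and $L$ has Lévy measure $K^Q$. From $\int(\sqrt Y-1)^2dK<\infty$ and $(\mathcal M)$, we get
$$\int_{\{|y|>1\}}(1+|x|)\,K^Q(dx)<\infty.\tag{A.1}$$

If $c\beta\ne0$, then $\Sigma_t=\mathbb R$ for all $t>0$. Splitting off the jumps of $X$ near a point of $A$ as an independent compound Poisson process shows that
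$$\Sigma+A\subseteq\Sigma.\tag{A.2}$$
Unless $Q=P$, the set $\Sigma$ is unbounded. Whether $X_t$ is bounded above, or below, does not depend on $t>0$.

Choose $R_0$ with $Q(|X_r|\le R_0)\ge1/2$ for all $r\le T$. The strong Markov property at first passage times gives
$$Q\Big(\sup_{r\le u}(\pm X_r)>a\Big)\le2Q(\pm X_u>a-R_0),\qquad a\in\mathbb R,\ u\le T.\tag{A.3}$$
Since $F$ is monotone, it is therefore $u$-dominated as soon as $E_Q|F(s+X_u)|<\infty$ for all $s$.

## APPENDIX B: AUXILIARY RESULTS

Here we assume that $(\mathcal C_f)$ holds and $(\mathcal U)$ fails. We take $B$ from Lemma 2.3(ii) and put $m:=dF$. Collecting equal shifts, we write the operator of a relation as
$$\mathcal DG=\kappa G'+\sum_j\alpha_j'G(\cdot+y_j),$$
with distinct $y_j\in y(B)\cup\{0\}$, $\alpha'_j\ne0$ and $\sum_j\alpha'_j=0$. The step function $r(w):=\sum_j\alpha'_j\mathbf I_{\{w\le y_j\}}$ has compact support. Define
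$$k:=r\quad\text{if }\kappa=0,\qquad k(w):=\kappa\mathbf I_{(0,1]}(w)+\int_0^1r(w-v)\,dv\quad\text{if }\kappa\ne0.$$
The kernel $k$ is piecewise affine with compact support. If $\mathcal D\ne0$, it does not vanish almost everywhere.

The integral $\int k(w-s)\,dG(w)$ equals $\mathcal DG(s)$ if $\kappa=0$, and $\int_s^{s+1}\mathcal DG(v)\,dv$ if $\kappa\ne0$. In the latter case, $\Sigma=\mathbb R$. Removing the mollification where necessary, we obtain
$$\int k(w-s)\,m(dw)=0\qquad\text{for }s\in\Sigma.\tag{B.1}$$
Taking $G=e_\theta$ instead, we find that
$$\int k(w)e^{\theta w}dw\ \text{ is a positive multiple of }\ \mathcal De_\theta(0).\tag{B.2}$$

We assume below that $\Sigma$ is unbounded above. If it is unbounded below, the same arguments apply after *reflection*, that is, to $-F(-s)$, $-\Sigma$ and $-y$.

LEMMA B.1. *There is $g>0$ such that $[s,s+g]$ meets $\Sigma$ for all large $s$. Moreover, one of the following holds:*

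(a) *for every $\delta>0$, all large $s$ are within $\delta$ of $\Sigma$;*

(b) *$c\beta=0$ and, for some $a>0$ and $s_0$, we have $y(B)\subseteq a\mathbb Z$ and $\Sigma\subseteq s_0+a\mathbb Z$, and $\Sigma$ contains all large points of $s_0+a\mathbb Z$.*

PROOF. We may assume that $c\beta=0$. Then $A\ne\varnothing$ because $(\mathcal U)$ fails. The first claim follows from (A.2) and the unboundedness of $\Sigma$.

The group generated by $y(B)$ is either dense or of the form $a\mathbb Z$. So the semigroup generated by $y(B)\cup\{0\}$ contains $p<p'$ with $p'-p<\delta$ in the first case and $p'-p=a$ in the second. For $s\in\Sigma$, the arithmetic progression
$$s_j:=s+jp'+(n-j)p,\qquad 0\le j\le n,\tag{B.3}$$
lies in $\Sigma$. It remains to choose $n$ with $n(p'-p)>g$. □

LEMMA B.2. *There are $R\geq1$ and $C$ such that, for all large $v$,*
$$m(v,v+R+1]\le Cm(v,v+R],\qquad m(v-1,v+R]\le Cm(v,v+R].\tag{B.4}$$
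*Consequently, $q_\infty(f)$ is finite, and $V:=1+F^+$ satisfies $V(s+1)\le CV(s)$ for all $s\in\mathbb R$.*

PROOF. By Lemma 2.4, some relation has $\mathcal D\ne0$. Let its kernel $k$ be supported in $[-\ell,\ell]$, with $\ell\geq1$.

There are $p<p'$ in $[-\ell,\ell]$ such that $k$ does not change sign on $(p,\infty)$, $|k|$ is bounded away from $0$ on $(p,p']$, and $\Sigma$ is mapped into itself by adding $p$ or $p'$. If $\kappa=0$, take the two largest $y_j$. If $\kappa\ne0$, use that $k$ is piecewise affine and $\Sigma=\mathbb R$. By (B.1),
$$m(s+p,s+p']\le Cm(s-\ell,s+p]\qquad\text{for }s\in\Sigma.$$

Put $R:=g+2\ell$ and fix $n$ with $n(p'-p)\ge R+1$. For large $v$, choose $s\in\Sigma$ so that the first point $s_0$ of (B.3) lies in $[v+\ell,v+\ell+g]$. Since $s_j+p'=s_{j+1}+p$, we get
$$m(v,s_{j+1}+p]\le(1+C)\,m(v,s_j+p]\qquad\text{for }0\le j<n.$$
As $s_0+p\le v+R$ and $s_n+p\ge v+R+1$, the first inequality in (B.4) follows.

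For the second, choose $p<p'$ in the same way at the left end of the support of $k$. Then $m(s+p,s+p']\le Cm(s+p',s+\ell]$ for $s\in\Sigma$. Choose the progression (B.3) with $s_n\in[v+R-\ell-g,\,v+R-\ell]$. This gives
$$m(s_j+p,v+R]\le(1+C)\,m(s_{j+1}+p,v+R]\qquad\text{for }0\le j<n.$$
Since $s_n+p\ge v$ and $s_0+p\le v-1$, the second inequality follows.

By (B.4), the positive function $m(v,v+R]$ lies between two exponentials for large $v$. So $q_\infty(f)$ is finite. For large $s$, we also have $F(s+1)-F(s)\le Cm(s-R,s]\le CF(s)$. For the remaining $s$, the function $V(s+1)$ is bounded. □

## APPENDIX C: OMITTED PROOFS

PROOF OF PROPOSITION 2.5. Joint continuity follows from domination and the stochastic continuity of $X$. The martingale property follows from independence of increments. The formula for the jumps is then immediate.

For $G\in C_c^\infty$, the formula for $U^c$ is given by Itô's formula. In general, truncate and mollify to obtain $G_n\in C_c^\infty$ with $G_n\to G$ and, if $c\beta\ne0$, $G_n'\to G'$. The convergence is locally uniform, and the approximations have a common $u$-dominated majorant. The corresponding martingales satisfy $U_u^n\to U_u$ in $L^1(Q)$. Burkholder's weak type inequality for the square function [3] gives $[U^n-U]_u\to0$ in probability. Hence $\langle(U^n)^c-U^c\rangle_u\to0$ in probability.

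If $c\beta=0$, this shows that $U^c=0$. Otherwise, the integrands $\Pi_{u-r}G_n'(s+X_{r-})$ converge pointwise and are bounded along each path, uniformly in $n$. This identifies $U^c$. □

PROOF OF PROPOSITION 2.7. Suppose first that $\Sigma$ is bounded above. By (A.3), $\sup_{r\le T}X_r$ is then bounded by a constant. So (2.4) holds, and $E_Q[F^+(s+X_T)]<\infty$ for all $s$.

Now let $\Sigma$ be unbounded above, and put $V:=1+F^+$. Choose a basis $x_1,\dots,x_n\in B$ of $\operatorname{span}(B)$, and write $x=\sum_i\alpha_i(x)x_i$ for $x\in B$. This is a relation with $\eta=0$, so
$$F(s+y(x))-F(s)=\sum_i\alpha_i(x)\big(F(s+y(x_i))-F(s)\big),\qquad s\in\Sigma.$$
Since $|\alpha_i(x)|\le C|x|$, Lemma B.2 gives
$$V(s+y(x))\le C(1+|x|)V(s),\qquad x\in B,\tag{C.1}$$
for all large $s\in\Sigma$. By Lemma B.1, every real $s$ has such a point $s'$ with $s\le s'\le s^++C$. Monotonicity and Lemma B.2 therefore extend (C.1) to all $s\in\mathbb R$.

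Remove from $X$ the jumps with $y(\Delta L)>1$, and call the result $X'$. Under $Q$, the Lévy process $X'$ is independent of the removed jumps of $L$. Its jumps are bounded above, so $\sup_{r\le T}E_Q[e^{\theta X'_r}]<\infty$ for every $\theta\ge0$; see Theorem 25.17 of [13]. By Lemma B.2 and (C.1), there is $\theta\geq0$ with
$$V(s+X_r)\le CV(s)\,e^{\theta(X'_r)^+}\prod_{t\le r:\ y(\Delta L_t)>1}C(1+|\Delta L_t|).$$
The product has $Q$-expectation at most $\exp\big(CT\int_{\{y>1\}}(1+|x|)\,dK^Q\big)$, which is finite by (A.1). Hence $\Pi_rV\le CV$ for all $r\le T$. Together with $V(s+1)\le CV(s)$, this gives (2.4) and $E_Q[F^+(s+X_T)]<\infty$ for all $s$.

By reflection, the same arguments show that $E_Q[F^-(s+X_T)]<\infty$ for all $s$. By (A.3), $F$ is $T$-dominated. □
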